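\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}

\newcommand{\matH}{\mathbb{H}}
\newcommand{\matX}{\mathbb{X}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lk}{lk}

\title[The length of the branch locus]{On the length of the branch locus in cyclic covers of hyperbolic 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

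\begin{document}

\begin{abstract}
Let $c$ be a null-homologous simple closed geodesic of length $\ell$ in a closed orientable hyperbolic 3--manifold $M$. The $d$--fold cyclic cover of $M$ branched along $c$ is hyperbolic, and Hamenst\"adt asked whether the length $\ell_d$ of its branch locus is always smaller than $\ell$. We show that the answer is negative for every $M$, for every $d\geqslant 2$ and for almost every $c$. More precisely, almost every null-homologous closed geodesic of $M$ is simple and satisfies $1+\ell_d\geqslant d^{-4}\ell^{15/14}$ for all $d\geqslant 2$.
\end{abstract}

\maketitle

Covers of hyperbolic manifolds branched along totally geodesic submanifolds were used by Gromov and Thurston~\cite{GT} to construct negatively curved manifolds of dimension at least four with no hyperbolic metric. In dimension three such covers are always hyperbolic. So if $c$ is a null-homologous simple closed geodesic in a closed orientable hyperbolic 3--manifold $M$, we can compare its length $\ell(c)$ with the length $\ell_d(c)$ of the branch locus in the hyperbolic metric of the $d$--fold cyclic cover. In her recent account of the geometry of branched covers, Hamenst\"adt~\cite[Section~4]{Ham} asks whether $\ell_d(c)<\ell(c)$ always holds.

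Several known results point in this direction. The cover defines a hyperbolic cone structure on $M$ with angle $2\pi/d$ along $c$, and Hodgson and Kerckhoff~\cite{HK} proved that the length of the singular locus increases with the cone angle as long as the locus has a sufficiently wide tubular neighbourhood. Moreover, for a fixed $c$, Thurston's hyperbolic Dehn filling Theorem~\cite{Thu} implies that $\ell_d(c)$ tends to $0$ as $d$ tends to infinity.

We prove that the opposite inequality is the typical one. In any $M$, among the null-homologous primitive closed geodesics of length at most $L$, a proportion tending to $1$ are simple and satisfy
\[
1+\ell_d(c)\ \geqslant\ d^{-4}\,\ell(c)^{15/14}\qquad\text{for every } d\geqslant 2
\]
(see Theorem~\ref{main:teo}). Thus the ratio $\ell_d/\ell$ is unbounded for every $M$ and every $d$, and the expected inequality cannot be restored by taking $d$ large in terms of $M$. We do not claim that the exponents are optimal.

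The proof is based on cutting the universal covering of $M$ with a random plane. The lifts of $c$ puncture this plane, and the punctured plane can be pleated in the geometry of the branched cover. An average area estimate shows that most punctures are the basepoint of a loop which is short in that geometry. The number of short loops is at most linear in $1+\ell_d(c)$, while a linking number argument shows that each of them lies on very few planes when $c$ is well distributed in $M$. This gives a lower bound for $\ell_d(c)$, which is established in Section~\ref{bound:sec}. In the last section we check that almost every geodesic is well distributed. The classical results we need are stated in the appendix.

Pleated surfaces with vertices spun along closed geodesics are due to Thurston~\cite{Thu}. The strategy of finding many distinct short arcs on surfaces of controlled area was used by Futer and Schleimer~\cite{FS} and by Lackenby and Purcell~\cite{LP} to bound cusp areas from below. Our surfaces have infinite area, and we replace the Gauss--Bonnet formula by mass transport, as Benjamini and Schramm do in~\cite{BS}. Let us also recall a related problem about volumes: Bridgeman~\cite{Bri} proved in special cases that drilling $c$ increases the volume by at most $\pi\ell(c)$, and Agol~\cite{Agol} reported computer experiments in which this bound fails.

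\section{Branched covers and short loops}

Throughout the paper $M=\Gamma\backslash\matH^3$ is a closed orientable hyperbolic 3--manifold, and closed geodesics are oriented and primitive. In this section and in the next one we fix an integer $d\geqslant 2$ and a null-homologous simple closed geodesic $c\subset M$ of length $\ell=\ell(c)$.

\subsection{The hyperbolic structure on the cover}
Let $M_d$ be a $d$--fold cyclic cover of $M$ with branching order $d$ along $c$. By Theorem~\ref{geom:teo} it has a hyperbolic metric invariant under the deck group. The quotient is a hyperbolic orbifold $O_d$ with underlying space $M$ and cone angle $2\pi/d$ along $c$. The branch locus is a closed geodesic, and it has the same length $\ell_d=\ell_d(c)$ in $M_d$ and in $O_d$. By Mostow's rigidity Theorem this length depends only on $M$, $c$ and $d$.

\begin{quest}[Hamenst\"adt~\cite{Ham}]\label{ham:quest}
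Is $\ell_d(c)$ always strictly smaller than $\ell(c)$?
\end{quest}

The question is asked in~\cite{Ham} for geodesic links with any number of components. Our counterexamples are connected.

\subsection{Lines and axes}
The lifts of $c$ to $\matH^3$ will be called \emph{lines}. They form a locally finite family $\calL$ of oriented geodesics, which are pairwise disjoint and have no endpoints in common. We fix a line $\lambda\colon\matR\to\matH^3$, parameterized by arc length, and we denote by $\Gamma_\lambda\cong\matZ$ its stabilizer in $\Gamma$.

For $\calA\subset\calL$, let $K(\calA)$ be the quotient of $\pi_1(\matH^3\setminus\bigcup\calA)$ by the normal subgroup generated by the $d$--th powers of the meridians. The linking number with $\alpha\in\calA$ gives a homomorphism $\lk(\,\cdot\,,\alpha)\colon K(\calA)\to\matZ/d$. Two distinct lines $\alpha,\beta$ are separated by a plane, so $K(\{\alpha,\beta\})\cong\matZ/d*\matZ/d$, the factors being generated by meridians.

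The universal covering of $O_d$ is a second copy of hyperbolic space, which we denote by $\matX$. We write $O_d=G\backslash\matX$, and we let $K$ be the kernel of the natural map $G\to\Gamma$. Then $K\backslash\matX$ is the orbifold with underlying space $\matH^3$ and singular locus $\bigcup\calL$, so $K\cong K(\calL)$. The components of the preimages of the lines under $\matX\to\matH^3$ will be called \emph{axes}. They are pairwise disjoint oriented geodesics of $\matX$ with no endpoints in common, and each of them projects homeomorphically onto a line. The elements of finite order of $G$ are rotations around the axes.

We fix an axis $\tilde\lambda$ over $\lambda$, and we let $\mu\in K$ be the rotation of angle $2\pi/d$ around it. The stabilizer of $\tilde\lambda$ in $K$ is $\langle\mu\rangle$, while its stabilizer in $G$ acts on it by the translations of length in $\ell_d\,\matZ$. We will mostly work in the group
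\[
H=K(\calL\setminus\{\lambda\})=K/\langle\!\langle\mu\rangle\!\rangle .
\]
Since $\lambda$ is contractible, any of its points can be taken as a basepoint for $H$, and $\Gamma_\lambda$ acts on $H$. The image in $H$ of $k\in K$ is represented by the projection of any path from $\tilde\lambda$ to $k\tilde\lambda$ whose interior avoids the axes. Conjugation by the stabilizer of $\tilde\lambda$ in $G$ induces the action of $\Gamma_\lambda$ on $H$.

\begin{defn}
An element $g\in H$ is \emph{linked} if $\lk(g,\alpha)\neq 0$ in $\matZ/d$ for some line $\alpha\neq\lambda$. It is \emph{short} if it is the image of some $k\in K$ such that
\[
\dist(x,kx)\leqslant 17+2\log(2d)\qquad\text{for some } x\in\tilde\lambda .
\]
\end{defn}

\begin{prop}\label{count:prop}
There is a universal constant $C_0$ such that the short elements of $H$ form at most $C_0\,d^4(1+\ell_d)$ orbits under $\Gamma_\lambda$.
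\end{prop}
\begin{proof}
Choose $\lceil\ell_d\rceil$ points of $\tilde\lambda$ whose images are evenly spaced along the singular locus of $O_d$. Up to the action of $\Gamma_\lambda$, a short element is the image of some $k\in K$ which moves one of these points by at most $R=18+2\log(2d)$. Fix one of them, say $x$. Let $\varepsilon$ be a Margulis constant, and let $E$ be the group generated by the elements of $K$ which move $x$ by less than $\varepsilon$. A ball of radius $R$ is covered by at most $C e^{2R}$ open balls of radius $\varepsilon/2$, with $C$ universal. Hence the elements $k$ in question lie in at most $Ce^{2R}=16Ce^{36}d^4$ left cosets of $E$. It is now sufficient to show that the image of $E$ in $H$ has order at most $2$.

The group $E$ contains $\mu$, and by Theorem~\ref{marg:teo} it is finite or it preserves a geodesic. If it is finite then it fixes a point of $\tilde\lambda$, so $E=\langle\mu\rangle$. Suppose that it is infinite and preserves a geodesic $a$. Then $a\neq\tilde\lambda$, so $\mu$ is a half-turn and $\tilde\lambda$ meets $a$ orthogonally. In particular $a$ is not an axis. The subgroup of index two which preserves the orientation of $a$ is therefore torsion-free, hence infinite cyclic. So $E$ is infinite dihedral, and its quotient by the normal closure of $\mu$ has order $2$.
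\end{proof}

\subsection{Dense and separated geodesics}
We now say what it means for $c$ to be well distributed. Let $v$ be a unit vector tangent to $\matH^3$ at $x$. Consider the unit vectors which are based at distance at most $r$ from $x$ and make an angle at most $\varphi$ with the parallel transport of $v$. We denote by $W_v(r,\varphi)$ the projection of this set to the unit tangent bundle $T^1M$.

\begin{defn}\label{dense:def}
A closed geodesic is \emph{$(r,\varphi)$--dense} if it has a tangent vector in $W_v(r,\varphi)$ for every $v$.
\end{defn}

\begin{defn}\label{sep:def}
A time $t\in\matR$ is \emph{$\eta$--recurrent} if there is a line $\alpha\neq\lambda$ such that $\dist(\lambda(s),\alpha)<\eta$ for all $s\in[t-1,t+1]$. The geodesic $c$ is \emph{$\eta$--separated} if the $\eta$--recurrent times in $[0,\ell)$ have measure at most $\ell/4$.
\end{defn}

The distance between two lines is controlled by the following formula. In the hyperboloid model, let $w(s)$ be the orthogonal projection of $\lambda(s)$ to the spacelike plane orthogonal to $\alpha$. Then $|w(s)|=\sinh\dist(\lambda(s),\alpha)$ and $w''=w$, so for $s_1<s_2$ we have
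\begin{equation}\label{interp:eq}
w(s)=\frac{\sinh(s_2-s)\,w(s_1)+\sinh(s-s_1)\,w(s_2)}{\sinh(s_2-s_1)} .
\end{equation}

\section{A lower bound for the length of the branch locus}\label{bound:sec}

The aim of this section is to prove the following:

\begin{teo}\label{bound:teo}
Let $\eta,h\in(0,1]$, and suppose that $c$ is $\eta$--separated and $(10^{-5}\eta h^2,10^{-3}h)$--dense. Then
\[
1+\ell_d\ \geqslant\ \frac{\ell}{4C_0\,d^4\,h}.
\]
\end{teo}

We assume these hypotheses until the end of the section. By a \emph{plane} we mean a geodesic plane $P\subset\matH^3$ which contains no line. Each line meets $P$ at most once, and the intersection points are the \emph{punctures} of $P$. We say that $P$ \emph{carries} $g\in H$ if $P$ meets $\lambda$ and $g$ is represented by a loop in $P$ which is based at $P\cap\lambda$ and avoids the other punctures. We say that $P$ is \emph{steep} if it meets $\lambda$ at an angle of at least $\pi/6$.

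\subsection{Two planes carrying the same loop}
Our first task is to show that a linked element is carried by few planes.

\begin{prop}\label{two:prop}
Let $P,P'$ be steep planes through $p=\lambda(t)$ and $p'=\lambda(t')$ respectively. Suppose that $t'\geqslant t+h$ and that $t$ is not $\eta$--recurrent. Then no linked element of $H$ is carried by both $P$ and $P'$.
\end{prop}

Suppose on the contrary that both planes carry $g$, and that $\lk(g,\alpha)\neq 0$. Since planes are simply connected, $\alpha$ meets $P$ at a point $q$ and $P'$ at a point $q'$. Let $Q$ be the closed geodesic polygon with consecutive vertices $p,q,q',p'$. Its sides lie in $P$, $\alpha$, $P'$ and $\lambda$. The next two lemmas give a contradiction.

\begin{lemma}\label{link:lem}
If a line $\beta$ is disjoint from $P\cup P'$, then $\lk(Q,\beta)\equiv0\pmod d$.
\end{lemma}
\begin{proof}
Note that $\beta\neq\lambda,\alpha$. We consider the image $\bar g$ of $g$ in $K(\{\alpha,\beta\})$, which is non-trivial because $\lk(g,\alpha)\neq 0$. Let $a$ be the loop in $P$ which follows $[p,q]$ almost to its end, turns once around $q$ and comes back. It generates the fundamental group of $P\setminus(\alpha\cup\beta)=P\setminus\{q\}$, so $\bar g\in\langle a\rangle$. In the same way $\bar g\in\langle a'\rangle$, where $a'$ is the corresponding loop in $P'$. After pushing $Q$ slightly off $\alpha$ we have $\langle a'\rangle=Q^{-1}\langle a\rangle Q$. Now $\langle a\rangle$ is conjugate to a free factor of $\matZ/d*\matZ/d$, so it is malnormal. It follows that $Q\in\langle a\rangle$, and $\lk(a,\beta)=0$.
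\end{proof}

\begin{lemma}\label{cross:lem}
There are lines $\beta_+,\beta_-$ disjoint from $P\cup P'$ such that
\[
\lk(Q,\beta_+)-\lk(Q,\beta_-)=\pm1.
\]
\end{lemma}
\begin{proof}
We first find a point of $[p,p']$ which is not too close to $\alpha$. Set $s_1=t+h/3$ and $s_2=t+2h/3$. For $|s-t|\leqslant1$, formula~\eqref{interp:eq} gives
\[
|w(s)|\leqslant \frac{6\sinh(5/3)}{h}\max_i|w(s_i)|\leqslant\frac{16}{h}\max_i|w(s_i)| .
\]
Since $t$ is not $\eta$--recurrent, one of the two points $\lambda(s_i)$, say $o$, satisfies $\sinh\dist(o,\alpha)\geqslant\eta h/16$. By steepness, $\sinh\dist(o,P)$ and $\sinh\dist(o,P')$ are at least $h/6$.

We now use the projective ball model centred at $o$, with its Euclidean metric. A point at hyperbolic distance $\rho$ from $o$ has norm $\tanh\rho$. So $\alpha$ is at Euclidean distance at least $\eta h/17$ from the origin, and $P,P'$ are at Euclidean distance at least $h/7$ from it. Let $n,n'$ be unit normals to $P,P'$, let $e$ be a unit normal to the linear plane $\Pi$ containing $\alpha$, and let $z$ be a unit vector along $\lambda$. We have
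\[
|\langle z,n\rangle|=\frac{\tanh\dist(o,P)}{\tanh\dist(o,p)}\geqslant
\frac{\sinh\dist(o,P)}{\sinh\dist(o,p)}\geqslant\frac12 .
\]
Take a unit vector $u_0$ orthogonal to $n$ and $n'$, so that $|z\times u_0|\geqslant1/2$. Rotating $u_0$ away from $\Pi$ if necessary, we get a unit vector $u$ with $|u-u_0|\leqslant h/30$ and $|\langle u,e\rangle|\geqslant h/31$.

Set $b=10^{-4}\eta h^2$, and let $\calU$ be the family of the chords cut out on the unit ball by the straight lines $x+\matR v$ with
\[
|x|\leqslant 2b,\qquad |v-u|\leqslant h/100 .
\]
These chords miss $P$, $P'$ and $\alpha$. Indeed, if $x+\sigma v$ lies in the ball then $|\sigma|\leqslant1.1$, so
\[
|\langle x+\sigma v,n\rangle|\leqslant 2b+1.1\,(h/30+h/100)<h/7,
\]
and the same holds for $n'$. Moreover $|\langle v,e\rangle|\geqslant h/45$, so if $x+\sigma v\in\Pi$ then $|\sigma|\leqslant 90b/h$, whence $|x+\sigma v|\leqslant 93b/h<\eta h/17$. Thus a chord in $\calU$ can meet $Q$ only in the interior of the side $[p,p']$, and only if $\langle x,z\times v\rangle=0$.

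We have $|z\times u|\geqslant0.46$, and we set $y=(z\times u)/|z\times u|$. The density of $c$ provides lines $\beta_\pm\subset x_\pm+\matR v_\pm$ with
\begin{equation}\label{near:eq}
|x_\pm\mp by|\leqslant b/10,\qquad |v_\pm-u|\leqslant h/100 .
\end{equation}
(Euclidean distances do not exceed hyperbolic ones, and within distance $2b$ of the origin the hyperbolic and Euclidean comparisons of directions differ by less than $10^{-3}h$.) Conditions~\eqref{near:eq} imply
\[
\pm\langle x_\pm,z\times v_\pm\rangle\geqslant(0.46-0.01-0.11)\,b>0 .
\]
As these conditions are convex, we can move $\beta_\pm$ to the chord in $\pm by+\matR u$ without meeting $Q$. Finally, when $\sigma$ goes from $-b$ to $b$, the chord in $\sigma y+\matR u$ crosses $Q$ exactly once and transversely, namely at $o$. So the two linking numbers differ by $\pm1$.
\end{proof}

Since $d\geqslant2$, this proves Proposition~\ref{two:prop}.

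\subsection{Pleating a plane}
Let $P$ be a plane, and let $P^\circ$ be the complement of its punctures. Applying the density of $c$ to the vectors normal to $P$, we see that every open disc of radius $1/2$ in $P$ contains a puncture. The Delaunay decomposition defined by the punctures is therefore a locally finite tiling of $P$ by compact convex polygons, inscribed in circles of radius at most $1/2$. We subdivide these polygons by diagonals and obtain a geodesic triangulation of $P$. Since $\Gamma$ acts freely and properly discontinuously on the set of compact polygons of $\matH^3$, we can do this for all planes in a measurable and $\Gamma$--equivariant way.

Let $\widetilde{P^\circ}$ be the universal covering of $P^\circ$. The inclusion of $P^\circ$ in $\matH^3\setminus\bigcup\calL$ lifts to a map $\widetilde{P^\circ}\to\matX$, which is equivariant with respect to a homomorphism $\theta\colon\pi_1(P^\circ)\to K$. The three corners of a lifted triangle end on three axes. These axes are distinct, because they lie over distinct lines, so their forward endpoints span an ideal triangle in $\matX$. Adjacent triangles give ideal triangles with a common side. Gluing the ideal triangles along these sides we get a hyperbolic metric on $P^\circ$, which we call the \emph{pleated metric}, and a $\theta$--equivariant map
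\[
f\colon\widetilde{P^\circ}\to\matX
\]
which is isometric on each triangle, hence $1$--Lipschitz.

\begin{lemma}\label{complete:lem}
The pleated metric is complete, and each puncture is a cusp.
\end{lemma}
\begin{proof}
A small loop around a puncture is mapped by $\theta$ to a rotation of angle $\pm2\pi/d$ around the corresponding axis. This rotation preserves each horosphere centred at the forward endpoint of the axis. So the horocycles around the puncture close up, and the puncture is a cusp.

The edges of our triangulation have length at most $1$ in $\matH^3$. Since $\calL$ is locally finite and $M$ is compact, the stars of the punctures have a bounded number of triangles. Their lifts have bounded diameter in $\matX$, because the metric of $\matX$ and the path metric pulled back from $M$ are both proper and invariant under the cocompact group $G$. So up to the action of $G$ the stars determine only finitely many configurations of axes. If we cut off all the cusps along horocycles of the same sufficiently small length, what remains is thus a locally finite gluing of compact hexagons with finitely many shapes. This space is complete, and so are the cusps.
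\end{proof}

We can now identify $\widetilde{P^\circ}$ with $\matH^2$. The \emph{unit horoballs} are the horoballs which cover the cusp neighbourhoods of the punctures bounded by horocycles of length $1$. As in any complete orientable hyperbolic surface, they are pairwise disjoint.

\begin{defn}
A puncture is \emph{isolated} if a unit horoball over it is at distance at least $8$ from all the other unit horoballs.
\end{defn}

\begin{prop}\label{carry:prop}
If $P$ meets $\lambda$ at a puncture $p$ which is not isolated, then $P$ carries an element of $H$ which is short and linked.
\end{prop}
\begin{proof}
Let $B$ be a unit horoball over $p$. We choose the lift $\widetilde{P^\circ}\to\matX$ so that the corresponding axis is $\tilde\lambda$. Let $B'\neq B$ be a unit horoball nearest to $B$, at distance $D<8$. Let $a$ be the geodesic joining the centres of $B$ and $B'$, and let $y=a\cap\partial B$. By minimality $a$ meets no other unit horoball. We first find $\delta\in\pi_1(P^\circ)$ with $\dist(y,\delta y)\leqslant17$ such that a path from the centre of $B$ to the centre of $\delta B$ projects to a loop at $p$ with winding number $\pm1$ around some other puncture.

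If $B'$ lies over a puncture $q\neq p$, we take a generator $\delta$ of the stabilizer of $B'$. The corresponding loop turns once around $q$, and $\dist(y,\delta y)\leqslant 2D+1$.

If $B'$ lies over $p$, we take $\delta$ with $\delta B=B'$ and $\dist(y,\delta y)\leqslant D+1$. Suppose that a translate of $a$ crosses $a$. Then the four horoballs at their ends are distinct. The crossing point is within $D/2$ of a horoball at an end of $a$, and within $D/2$ of a horoball at an end of the translate. These two horoballs lie over $p$ and are at distance less than $D$, which is impossible. So the projection of $a$, completed with $p$, is a simple closed curve in $P$. The disc bounded by it contains a puncture in its interior, because $B'\neq B$.

In both cases the image of $k=\theta(\delta)$ in $H$ is linked and is carried by $P$. It remains to see that it is short. Let $x$ be the point of $\tilde\lambda$ nearest to $f(y)$, and set $\rho=\dist(x,f(y))$. Since $f$ is $1$--Lipschitz, $\mu$ moves $f(y)$ by at most $1$, that is
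\[
\sinh\rho\cdot\sin(\pi/d)\leqslant\sinh(1/2).
\]
As $\sin(\pi/d)\geqslant 2/d$, we get $\sinh\rho\leqslant d/3$ and $\rho\leqslant\log(2d)$. Hence $\dist(x,kx)\leqslant17+2\log(2d)$.
\end{proof}

\subsection{Averaging over planes}
Let $\nu$ be the isometry-invariant measure on the geodesic planes of $\matH^3$, normalized so that the planes meeting a segment have measure equal to its length. The geodesic planes which contain a line form a null set. If a plane meeting $\lambda$ does so at $\lambda(t)$ with angle $\arcsin\sigma$, then by Crofton's formula the pair $(t,\sigma)\in\matR\times[0,1]$ has distribution $2\sigma\,dt\,d\sigma$.

Let $V$ be the set of pairs formed by a plane and one of its punctures, and let $T$ be the set of pairs formed by a plane and one of its triangles. We endow both sets with the product of $\nu$ and the counting measure. The group $\Gamma$ acts on them freely and properly discontinuously, and we denote by $|\cdot|$ the measures on the quotients. Since $\Gamma$ is transitive on lines, $\Gamma\backslash V$ is the set of planes meeting $\lambda$ modulo $\Gamma_\lambda$. In particular $|\Gamma\backslash V|=\ell$.

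\begin{prop}\label{isolated:prop}
The isolated punctures have measure at most $\ell/4$ in $\Gamma\backslash V$.
\end{prop}
\begin{proof}
Let $F(P,p,\Delta)\geqslant0$ be a measurable $\Gamma$--invariant function of a plane, one of its punctures and one of its triangles. Integrating over the set of such triples modulo $\Gamma$ in two ways, we get
\begin{equation}\label{mtp:eq}
\int_{\Gamma\backslash V}\sum_\Delta F=\int_{\Gamma\backslash T}\sum_p F .
\end{equation}
First let $F$ be the angle of $\Delta$ at $p$ in the metric of $\matH^3$, with $F=0$ if $p$ is not a vertex of $\Delta$. A triangle contained in a disc of radius $1/2$ has area less than $\pi/3$, so its angles add up to more than $2\pi/3$. Thus~\eqref{mtp:eq} gives $2\pi\ell\geqslant(2\pi/3)\,|\Gamma\backslash T|$, that is $|\Gamma\backslash T|\leqslant3\ell$.

Now we use the pleated metric. The open $4$--neighbourhoods of the unit horoballs over the isolated punctures are pairwise disjoint. So each isolated puncture $p$ has an embedded cusp neighbourhood $N_p$ of area $e^4$, and these neighbourhoods are pairwise disjoint. Let $F$ be the area of $N_p\cap\Delta$ if $p$ is isolated, and $0$ otherwise. Since every ideal triangle has area $\pi$, formula~\eqref{mtp:eq} shows that the isolated punctures have measure at most $3\pi e^{-4}\ell<\ell/4$.
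\end{proof}

\subsection{Conclusion of the proof}
We can now prove Theorem~\ref{bound:teo}. Call a plane \emph{good} if it is steep and meets $\lambda$ at a non-isolated puncture $\lambda(t)$, where $t$ is not $\eta$--recurrent. Modulo $\Gamma_\lambda$, the planes meeting $\lambda$ have measure $\ell$. Those which are not steep have measure $\ell\int_0^{1/2}2\sigma\,d\sigma=\ell/4$. Each of the other two conditions fails on a set of measure at most $\ell/4$, by Proposition~\ref{isolated:prop} and by Definition~\ref{sep:def}. So the good planes have measure at least $\ell/4$ modulo $\Gamma_\lambda$.

Let $g_1,\ldots,g_N$ represent the $\Gamma_\lambda$--orbits of the elements of $H$ which are short and linked. By Proposition~\ref{carry:prop}, every good plane has a $\Gamma_\lambda$--translate which carries some $g_i$. By Proposition~\ref{two:prop}, the good planes which carry a given $g_i$ all meet one segment of $\lambda$ of length $h$, so they have measure at most $h$. Therefore $\ell/4\leqslant Nh$, and $N\leqslant C_0d^4(1+\ell_d)$ by Proposition~\ref{count:prop}. \qed

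\section{Typical geodesics}

From now on $M$ is fixed and $c$ varies. We call a set of closed geodesics \emph{negligible} if, for every $A>0$, it has $O(L^{-A}e^{2L})$ elements of length at most $L$. By Theorem~\ref{ps:teo}, such a set accounts for a proportion of the null-homologous closed geodesics of length at most $L$ which tends to $0$ faster than any power of $L$. Here is our main result:

\begin{teo}\label{main:teo}
Let $M$ be a closed orientable hyperbolic 3--manifold. Outside a negligible set, every null-homologous closed geodesic $c$ of $M$ is simple and satisfies
\[
1+\ell_d(c)\ \geqslant\ d^{-4}\,\ell(c)^{15/14}\qquad\text{for every } d\geqslant2 .
\]
\end{teo}

For a large integer $L$, let $\calC_L$ be the set of all closed geodesics with length in $[L,L+1)$. We parameterize each of them by arc length, once and for all, and we set
\[
\eta=L^{-0.26},\qquad h=L^{-1/13},\qquad r=10^{-5}\eta h^2,\qquad\varphi=10^{-3}h .
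\]
With these values Theorem~\ref{bound:teo} gives $1+\ell_d\geqslant(4C_0)^{-1}d^{-4}L^{14/13}$. Since $14/13>15/14$, Theorem~\ref{main:teo} follows from the next statement.

\begin{prop}\label{typical:prop}
For every $A>0$, all but $O(L^{-A}e^{2L})$ elements of $\calC_L$ are simple, $(r,\varphi)$--dense and $\eta$--separated.
\end{prop}

To prove it we compare closed geodesics with random segments, in the manner of Bowen~\cite{Bow}. We denote by $\phi_t$ the geodesic flow and by $m$ the Liouville probability measure on $T^1M$. The letter $C$ stands for positive constants depending only on $M$, and $C_k$ for constants which also depend on an integer $k$.

\subsection{Coding geodesic segments}
Fix a bounded Borel set $\mathcal D\subset\matH^3$ which meets every $\Gamma$--orbit exactly once. The \emph{code} of a path in $M$ is the element $\gamma\in\Gamma$ such that the lift starting in $\mathcal D$ ends in $\gamma\mathcal D$. Codes are multiplied when paths are concatenated, and a closed geodesic is determined by its code. By comparison of volumes, the paths of length at most $t$ have at most $Ce^{2t}$ codes.

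Let $\calB$ be a set of geodesic segments in $M$, all of the same length $S\geqslant1$. We say that two segments of length $S$ are \emph{neighbours} if they have lifts whose corresponding endpoints are at distance less than $1$. We denote by $\calB^+\subset T^1M$ the open set of the initial vectors of the neighbours of the elements of $\calB$. Recall that, after a time shift of at most $2$, the tangent vectors at time $t$ of two such lifts are at distance at most
\begin{equation}\label{shadow:eq}
Ce^{-\min\{t,\,S-t\}} .
\end{equation}

\begin{lemma}\label{code:lem}
The segments in $\calB$ have at most $Ce^{2S}m(\calB^+)$ codes.
\end{lemma}
\begin{proof}
For each code $\gamma$, choose a segment of $\calB$ with this code and lift it to a segment from $x\in\mathcal D$ to $y\in\gamma\mathcal D$. Let $U_\gamma\subset T^1\matH^3$ be the set of the vectors which are based within $1/4$ of $x$ and whose ray passes within $1/4$ of $y$. It has volume at least $C^{-1}e^{-2S}$. At time $S$ each of these rays is within $3/4$ of $y$. So $U_\gamma$ projects into $\calB^+$, and a vector belongs to at most $C$ of the sets $U_\gamma$. All these sets lie over a fixed bounded subset of $\matH^3$, on which the projection to $M$ is at most $C$ to one. The conclusion follows by adding up the volumes.
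\end{proof}

\subsection{Simple geodesics}
Let $\calN(S,\varepsilon)\subset T^1M$ be the set of the initial vectors of the segments of length $S$ whose lifts come within $\varepsilon$ of one of their translates by $\Gamma\setminus\{1\}$.

\begin{lemma}\label{near:lem}
For $S\geqslant1$ and $\varepsilon>0$ we have $m(\calN(S,\varepsilon))\leqslant CS^2\varepsilon$.
\end{lemma}
\begin{proof}
We may assume that $10\varepsilon$ is smaller than $1$ and than the systole of $M$. Fix $x\in\matH^3$. The directions at $x$ whose geodesic passes within $2\varepsilon$ of $\gamma x$, for some $\gamma\neq1$ and at some time in $[-S,S]$, have solid angle at most
\[
\sum_{0<\dist(x,\gamma x)\leqslant S+1}C\varepsilon^2e^{-2\dist(x,\gamma x)}\ \leqslant\ CS\varepsilon^2 .
\]
As $x$ varies, these directions define a set $R\subset T^1M$ with $m(R)\leqslant CS\varepsilon^2$. If $v\in\calN(S,\varepsilon)$, then $\phi_t(v)\in R$ for some multiple $t\in[0,S]$ of $\varepsilon$. There are at most $2S/\varepsilon$ such multiples, and the flow preserves $m$.
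\end{proof}

Suppose that $c\in\calC_L$ is not simple. Then it has a double point, which is reached at two times differing by at most $(L+1)/2$. Take the segment of $c$ of length $L$ centred halfway between these times, and let $\calB$ be the set of all the segments obtained in this way. By~\eqref{shadow:eq} we have $\calB^+\subset\calN(L,Ce^{-L/4})$. The rest of $c$ has length less than $1$, so by Lemmas~\ref{code:lem} and~\ref{near:lem} the number of non-simple elements of $\calC_L$ is at most
\begin{equation}\label{simple:eq}
CL^2e^{-L/4}e^{2L}.
\end{equation}

\subsection{Dense geodesics}
Fix a positive integer $k$, let $L$ be large in terms of $k$, and set $S=L/k$. Given $v$, let $\calB_v$ be the set of the segments of length $S$ with no tangent vector in $W_v(r/2,\varphi/2)$.

\begin{lemma}\label{miss:lem}
For every $v$ we have $m(\calB_v^+)\leqslant L^{-1/200}$.
\end{lemma}
\begin{proof}
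By~\eqref{shadow:eq}, the orbit of a vector of $\calB_v^+$ avoids $W_v(r/4,\varphi/4)$ during the interval $[S/4,3S/4]$. Let $t_0\in(0,1)$ be smaller than half the injectivity radius of $M$, and set
\[
Y=\bigcup_{|t|\leqslant t_0}\phi_t\bigl(W_v(r/8,\varphi/8)\bigr).
\]
Computing the flux through a disc of radius $r/8$ orthogonal to $v$, we get
\[
m(Y)\geqslant C^{-1}r^2\varphi^2\geqslant L^{-0.99},
\]
because $\eta^2h^6=L^{-0.52-6/13}$. Since $r\leqslant\varphi$, the $C^{-1}r$--neighbourhood of $Y$ is contained in the union of the sets $\phi_t(W_v(r/4,\varphi/4))$ with $|t|\leqslant1$. Let $\psi\colon T^1M\to[0,1]$ be a $(C/r)$--Lipschitz function supported in this neighbourhood and equal to $1$ on $Y$, and let $I=\int\psi\,dm\geqslant L^{-0.99}$.

The function
\[
\Psi=\int_{S/4+1}^{3S/4-1}\psi\circ\phi_t\,dt
\]
vanishes on $\calB_v^+$ and has mean at least $SI/3$. The covariance of $\psi$ and $\psi\circ\phi_t$ is bounded in absolute value by $I$, and also by $Cr^{-2}e^{-\kappa|t|}$ according to Theorem~\ref{mix:teo}. We use the first bound when $|t|$ is less than a large multiple of $\log L$, and the second one otherwise. This shows that $\Psi$ has variance at most $CSI\log L$. Chebyshev's inequality now gives
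\[
m(\calB_v^+)\leqslant\frac{C\log L}{SI}\leqslant CkL^{-0.01}\log L\leqslant L^{-1/200}.\qedhere
\]
\end{proof}

Choose an $(r/10)$--net in $T^1M$ with at most $Cr^{-5}\leqslant L^3$ elements. If $c\in\calC_L$ is not $(r,\varphi)$--dense, then it has no tangent vector in $W_v(r/2,\varphi/2)$ for some $v$ in the net. So $c$ is a concatenation of $k$ segments of $\calB_v$ and a segment of length less than $1$. By Lemmas~\ref{code:lem} and~\ref{miss:lem}, the number of such geodesics is at most
\begin{equation}\label{dense:eq}
C_k\,L^{3-k/200}\,e^{2L}.
\end{equation}

\subsection{Separated geodesics}
Again we fix $k$ and take $L$ large in terms of $k$. Set $\tau=0.255\log L$, so that $\eta e^\tau$ tends to $0$. We show that a geodesic which is not separated repeats many blocks of length $2\tau$, and that few geodesics can do so.

Let $c\in\calC_L$ be simple and not $\eta$--separated, and let $\lambda$ be a lift of its parameterization. At least $L/4$ integers $n\in[0,L]$ are the integer part of an $\eta$--recurrent time $t$. For each of them we choose $t$ and a line $\alpha$ as in Definition~\ref{sep:def}. Formula~\eqref{interp:eq}, with $s_1=t-1$ and $s_2=t+1$, gives
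\begin{equation}\label{fellow:eq}
\dist(\lambda(s),\alpha)\leqslant C\eta\,e^{|s-n|}\qquad\text{for all } s.
\end{equation}
The point of $\alpha$ nearest to $\lambda(n)$ projects to $c(s')$ for some $s'\in[0,\ell(c))$, and we denote by $n'$ the integer part of $s'$. We say that $n$ is \emph{near} if $n$ and $n'$ are at distance at most $3\tau$ in the circle $\matR/\ell(c)\matZ$, and \emph{far} otherwise. At least one of the following two cases occurs.

\medskip\noindent\emph{There are at least $L/8$ near integers.}
Let $\calB$ be the set of all the segments $c|_{[n-5\tau,n+5\tau]}$, with $c$ as above and $n$ near. A lift of such a segment comes within $C\eta$ of a non-trivial translate of itself, and the two times involved are at distance at least $2\tau-1$ from the ends. As $e^{-2\tau}\leqslant\eta$, we deduce from~\eqref{shadow:eq} that $\calB^+\subset\calN(10\tau,C\eta)$. So $m(\calB^+)\leqslant C\tau^2\eta$.

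We count the pairs formed by a geodesic $c$ of this kind and a $k$--tuple of near integers $n_i$ such that the intervals $[n_i-5\tau,n_i+5\tau]$ are pairwise disjoint and contained in $(0,L)$. These requirements exclude at most $C_k\tau L^{k-1}$ tuples, so each $c$ appears in at least $\frac12(L/8)^k$ pairs. On the other hand, fix a tuple and cut $c$ at $0$ and at the ends of the $k$ intervals. Applying Lemma~\ref{code:lem} to these intervals and the trivial bound to the remaining pieces, we see that the tuple appears in at most $C_k(\tau^2\eta)^ke^{2L}$ pairs. The number of geodesics in this case is therefore at most
\begin{equation}\label{nearcase:eq}
C_k\,(\tau^2\eta)^k\,e^{2L}.
\end{equation}

\medskip\noindent\emph{There are at least $L/8$ far integers.}
Let $J(n)$ be the arc $[n-\tau,n+\tau]$ of the circle $\matR/\ell(c)\matZ$. By~\eqref{fellow:eq} the segments $c|_{J(n)}$ and $c|_{J(n')}$, the second one possibly reversed, have lifts whose corresponding endpoints are at distance at most $2$. So the code of $c|_{J(n')}$ leaves at most $C$ possibilities for the code of $c|_{J(n)}$.

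This time we count the pairs formed by $c$ and a $k$--tuple of far integers $n_i$ such that the arcs $J(n_i)$ are contained in $(0,L)$, pairwise disjoint, and disjoint from all the arcs $J(n_j')$. Since $J(n)$ and $J(n')$ are disjoint when $n$ is far, at most $C_k\tau L^{k-1}$ tuples are excluded. So again each $c$ appears in at least $\frac12(L/8)^k$ pairs.

To describe a pair, we cut the circle at $0$ and at the ends of all the arcs $J(n_i)$ and $J(n_i')$. There are at most $C_kL^{2k}$ choices for the integers $n_i,n_i'$ and for the cyclic order of the cuts. These data determine the length of each piece up to an error of $1$. The pieces other than the arcs $J(n_i)$ have total length less than $L+1-2k\tau$, so there are at most $C_ke^{2L-4k\tau}$ choices for their codes. Each arc $J(n_i')$ is a union of such pieces, so at most $C_k$ choices are left for the codes of the arcs $J(n_i)$. All these codes together determine $c$. The number of geodesics in this case is therefore at most
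\begin{equation}\label{farcase:eq}
C_k\,L^k\,e^{2L-4k\tau}=C_k\,L^{-k/50}\,e^{2L}.
\end{equation}

\medskip
Since $k$ is arbitrary, the estimates~\eqref{simple:eq}, \eqref{dense:eq}, \eqref{nearcase:eq} and~\eqref{farcase:eq} prove Proposition~\ref{typical:prop}, and with it Theorem~\ref{main:teo}. \qed

\subsection{The answer to Hamenst\"adt's question}
If $d\leqslant\ell^{1/60}$ then $d^{-4}\ell^{15/14}\geqslant\ell^{1+1/210}$. So Theorems~\ref{main:teo} and~\ref{ps:teo} give the following:

\begin{cor}
Let $M$ be a closed orientable hyperbolic 3--manifold. Among the null-homologous closed geodesics $c$ of length at most $L$, the proportion of those which are simple and satisfy
\[
\ell_d(c)>\ell(c)\qquad\text{for all } d \text{ with } 2\leqslant d\leqslant\ell(c)^{1/60}
\]
tends to $1$ as $L$ tends to infinity. For every fixed $d\geqslant2$ the ratio $\ell_d(c)/\ell(c)$ is unbounded. In particular, Question~\ref{ham:quest} has a negative answer for every $M$ and every $d\geqslant2$.
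\end{cor}

\appendix

\section{Classical results}

\subsection{Hyperbolic structures}
Let $M_d\to M$ be a cyclic cover branched along a simple closed geodesic. The cone metric pulled back from $M$ can be smoothed to a negatively curved metric~\cite{GT}, so $M_d$ is hyperbolic by Perelman's geometrization Theorem (see~\cite[Section~4]{Ham}). Dinkelbach and Leeb~\cite{DL} proved that every smooth action of a finite group on a closed hyperbolic 3--manifold is conjugate to an isometric one. Together these results give:

\begin{teo}\label{geom:teo}
A cyclic cover of a closed orientable hyperbolic 3--manifold branched along a simple closed geodesic has a hyperbolic metric which is invariant under the deck group.
\end{teo}

We use the Margulis Lemma in the following form (see~\cite{Thu}).

\begin{teo}\label{marg:teo}
There is $\varepsilon>0$ with the following property. Let $K$ be a discrete group of orientation-preserving isometries of $\matH^3$ without parabolic elements, and let $x\in\matH^3$. Then the elements of $K$ which move $x$ by less than $\varepsilon$ generate a group which is finite or preserves a geodesic.
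\end{teo}

\subsection{The geodesic flow}
Let $M$ be a closed hyperbolic 3--manifold. Its geodesic flow is a contact Anosov flow, so the next statement is a special case of a theorem of Liverani~\cite{Liv}. We write $\|\psi\|$ for the sum of the supremum norm and the Lipschitz constant of $\psi$.

\begin{teo}\label{mix:teo}
There are $C,\kappa>0$ such that all Lipschitz functions $\psi_1,\psi_2$ on $T^1M$ satisfy
\[
\left|\int\psi_1\cdot(\psi_2\circ\phi_t)\,dm-\int\psi_1\,dm\int\psi_2\,dm\right|
\leqslant Ce^{-\kappa|t|}\,\|\psi_1\|\,\|\psi_2\| .
\]
\end{teo}

Finally, closed geodesics in a given homology class were counted by Phillips and Sarnak~\cite{PS}.

\begin{teo}\label{ps:teo}
Let $b$ be the first Betti number of $M$. The number of null-homologous primitive closed geodesics of length at most $L$ is asymptotic to a positive multiple of $e^{2L}/L^{1+b/2}$.
\end{teo}

\end{document}
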